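\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{A Closed-Form Critical Wave of the Balitsky-Kovchegov Equation
beyond the Diffusive Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The critical traveling wave of the Balitsky-Kovchegov (BK) equation fixes the
shape of the dipole amplitude at high energy. The known closed-form wave needs
the diffusive approximation, does not move at the critical speed, and misses
the logarithmic growth in the saturation region. We give an elementary function
that has the critical speed and the correct dilute and saturated forms. It
solves the momentum-space BK equation exactly for a trigonometric kernel, whose
parameters are all fixed by matching to the BFKL kernel. We prove that it
differs from the critical wave of the full leading-order equation by less than
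$1\%$, in a weighted root mean square over the front. We also prove that some
error is unavoidable. With the full kernel, the momentum-space amplitude of a
unitary geometric-scaling solution satisfies no algebraic differential equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Deep inelastic scattering shows a steep rise of the gluon density at small
Bjorken $x$. The Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation \cite{BFKL}
accounts for such a rise, but it is linear, and its solutions eventually exceed
the unitarity limit. Gluon recombination slows the growth once the density is
large \cite{GLR}. At large $N_{\rm c}$ this effect is described by the
Balitsky-Kovchegov (BK) equation \cite{Balitsky,Kovchegov}.

Munier and Peschanski \cite{MP} showed that the BK equation becomes the
Fisher-Kolmogorov-Petrovsky-Piscounov (FKPP) equation when the kernel is
expanded to second order. They identified geometric scaling \cite{SGK} with a
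traveling wave. Physical initial conditions select the slowest wave, which is
called critical. Its tail is known \cite{MP,MT}, and so is its behavior deep in
the saturation region \cite{LT,CLM}. The transition between the two limits is
the hard part.

Several analytical descriptions of the transition exist. Marquet, Peschanski
and Soyez \cite{MPS} solved truncated equations iteratively. As they point out,
the result describes the interior of the front but neither limit. The
parametrization of Ref.~\cite{AGBS} has both limits, but it is an interpolation
and is not derived as a solution. Wang, Yang, Kou, Wang and Chen \cite{Wang}
used the homogeneous balance method to obtain a closed-form solution in the
diffusive approximation, and fitted its coefficients to a gluon distribution.
That solution is the Ablowitz-Zeppetella wave \cite{AZ}. Its speed in FKPP units
is $5/\sqrt6$, while the critical speed is $2$. It also tends to a constant at
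small $k$, while the BK amplitude grows as $\ln(1/k)$. Later work added a
running coupling \cite{Cai}, homotopy methods \cite{Saikia} and neural networks
\cite{Kou}, still in the diffusive approximation. We know of no closed formula
with a proved bound on its distance from the wave of the full equation.

In this work we give such a formula, Eq.~(\ref{eq:final}). We follow the idea of
Refs.~\cite{MPS,Wang}, which is to solve an approximate equation exactly, but we
use a nonlocal kernel that keeps the BFKL poles at $\gamma=0$ and $\gamma=1$. We
then return to the full kernel and prove two statements about it. The error of
the formula is below $1\%$ in a weighted mean, and no elementary formula can be
exact.

Section~\ref{sec:BK} defines the critical wave. Section~\ref{sec:family}
constructs a family of exact waves, and Sec.~\ref{sec:match} fixes its
parameters. The error bound is derived in Sec.~\ref{sec:error} and the
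impossibility result in Sec.~\ref{sec:nogo}. We conclude in
Sec.~\ref{sec:summary}. All numbers are direct evaluations of displayed
formulas. No fit or numerical solution of the BK equation is used.

\section{BK equation and its critical wave}
\label{sec:BK}

We work at leading order with fixed $\bar\alpha=\alpha_{\rm s}N_{\rm c}/\pi$ and
a homogeneous, isotropic target. The dipole $S$-matrix obeys
\begin{equation}
\partial_YS(r)=\bar\alpha\int d\mu\,[S(r_1)S(r_2)-S(r)],
\label{eq:BKr}
\end{equation}
where $d\mu=r^2d^2r_1/(2\pi r_1^2r_2^2)$ and $r_2=|{\bf r}-{\bf r}_1|$. The
momentum-space amplitude
\begin{equation}
{\cal N}(k)=\int_0^\infty\frac{dr}{r}J_0(kr)[1-S(r)]
\label{eq:hankel}
\end{equation}
satisfies \cite{Kovchegov}
\begin{equation}
\partial_Y{\cal N}=\bar\alpha\left[\chi(-\partial_L){\cal N}-{\cal N}^2\right],
\label{eq:BKk}
\end{equation}
with $L=\ln(k^2/k_0^2)$ and
$\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$.

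The critical speed $v_c$ is the minimum of $\chi(\gamma)/\gamma$ on $(0,1)$,
reached at $\gamma_c$. With $\chi_c''=\chi''(\gamma_c)$,
\begin{equation}
\gamma_c=0.627549,\quad v_c=4.88339,\quad \chi_c''=48.5176 .
\end{equation}
Define
\begin{equation}
\tilde f(\gamma)=\int_{-\infty}^\infty e^{\gamma\xi}f(\xi)\,d\xi,\qquad
b(z)=\frac{z}{e^z-1}.
\end{equation}
We call a nonzero measurable function $f$ a \emph{profile} if
$0\le f(\xi)\le C\,b(\gamma_c\xi)$ for some $C$. This allows linear growth at
$\xi\to-\infty$ and the critical tail $\xi e^{-\gamma_c\xi}$ at $+\infty$. A
\emph{critical wave} is a profile $N$ for which
${\cal N}=N(L-v_c\bar\alpha Y)$ solves Eq.~(\ref{eq:BKk}), that is,
\begin{equation}
K(\gamma)\tilde N(\gamma)=\widetilde{N^2}(\gamma),\qquad
K(\gamma)=\chi(\gamma)-v_c\gamma,
\label{eq:wave}
\end{equation}
for $0<\re\gamma<\gamma_c$. The existence of this wave is a standard part of
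the picture of Ref.~\cite{MP}. A short proof is included in
Appendix~\ref{app}.

The function $K$ has a double zero at $\gamma_c$. Put $u=1-\gamma/\gamma_c$,
$p_n=(n+1-\gamma_c)/\gamma_c$ and $q_n=(n+\gamma_c)/\gamma_c$. The partial
fraction series of $\psi$ gives
\begin{equation}
\begin{split}
K&=\frac{u^2}{\gamma_c}\,\Sigma(u),\\
\Sigma(u)&=\sum_{n\ge0}\left[\frac1{p_n^2(p_n+u)}+\frac1{q_n^2(q_n-u)}\right].
\end{split}
\label{eq:Sigma}
\end{equation}
Here $\Sigma(0)=\gamma_c^3\chi_c''/2=5.9953$. The smallest of the numbers
$p_n,q_n$ is $p\equiv p_0=0.59350$. Letting $\lambda$ run over all of them, we
find for $t=\gamma_cy$
\begin{equation}
\begin{split}
\Omega(t)&\equiv-\re K(\gamma_c+it)\\
&=\frac{y^2}{\gamma_c}\sum_\lambda\frac1{\lambda(\lambda^2+y^2)}
\ge\frac{5.99\,y^2}{\gamma_c(1+y^2/p^2)} .
\end{split}
\label{eq:Omega}
\end{equation}

\section{Solutions of BK equation with a trigonometric kernel}
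\label{sec:family}

We build the wave from $b(z)$ and its complex translates
$b_\pm(z)=b(z\pm i\theta)$, with $0<\theta<\pi/2$. In this section we write
$\hat f(s)=\int e^{sz}f(z)dz$, with $0<s<1$, and $u=1-s$. Expanding $b$ in
exponentials on each half-line gives
\begin{equation}
\hat b(s)=\sum_{n\in\mathbb Z}\frac1{(s-n)^2}=\frac{\pi^2}{\sin^2\pi u}.
\end{equation}
The poles of $b$ lie at $2\pi in$ with $n\ne0$, so the contour may be shifted,
and $\hat b_\pm=e^{\mp i\theta s}\hat b$.

Two identities take the place of the homogeneous balance conditions. They make
quadratic expressions linear:
\begin{align}
b^2&=b-zb-zb',\label{eq:id1}\\
b_+b_-&=-\frac{\im\left[e^{i\theta}(z-i\theta)\,b_+\right]}{\sin\theta}.
\label{eq:id2}
\end{align}
The first follows by differentiating $b$. The second is the partial fraction
decomposition of $b_+b_-$ in $e^z$. Under the transform, multiplication by $z$
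becomes $d/ds$ and $d/dz$ becomes $-s$. Since
$d\hat b/ds=2\pi\cot(\pi u)\,\hat b$, we obtain
\begin{align}
\widehat{b_\pm^2}&=2e^{\mp i\theta s}(1-\pi u\cot\pi u)\,\hat b,
\label{eq:t1}\\
\widehat{b_+b_-}&=2\,\frac{\theta\cos\theta u-\pi\cot\pi u\,\sin\theta u}
{\sin\theta}\,\hat b .
\label{eq:t2}
\end{align}

Now take $a>0$, $\kappa>0$ and $0<\phi<\theta$. Put $\delta=\phi-\theta$ and
\begin{equation}
M(\xi)=a\re\left[e^{i\phi}\,b(\kappa\xi+i\theta)\right].
\label{eq:M}
\end{equation}
Its square is
$(a^2/4)(e^{2i\phi}b_+^2+e^{-2i\phi}b_-^2+2b_+b_-)$. With $s=\gamma/\kappa$,
Eqs.~(\ref{eq:t1}) and (\ref{eq:t2}) give
\begin{equation}
\tilde M=\frac a\kappa\,\frac{\pi^2\cos(\delta+\theta u)}{\sin^2\pi u},\qquad
\widetilde{M^2}=\frac{a^2}\kappa\,\frac{\pi^2H(u)}{\sin^2\pi u},
\label{eq:Mt}
\end{equation}
where
\begin{equation}
\begin{split}
H(u)={}&\cos(\phi+\delta+\theta u)\,(1-\pi u\cot\pi u)\\
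&+\frac{\theta\cos\theta u-\pi\cot\pi u\,\sin\theta u}{\sin\theta}.
\end{split}
\label{eq:H}
\end{equation}
Both formulas extend to $0<\re s<1$, where $\cos(\delta+\theta u)$ has no zero.
Near $u=0$,
\begin{equation}
H=\frac{u^2}3\left[\pi^2\cos(\phi+\delta)
+\frac{\theta(\pi^2-\theta^2)}{\sin\theta}\right]+O(u^3),
\label{eq:H2}
\end{equation}
and the bracket is positive. Taking the ratio of the two transforms proves the
following.

\medskip\noindent{\bf Result 1.}
\emph{For every $v$, the function ${\cal N}=M(L-v\bar\alpha Y)$ solves
Eq.~(\ref{eq:BKk}) exactly when $\chi$ is replaced by}
\begin{equation}
\chi_M(\gamma)=v\gamma+\frac{a\,H(u)}{\cos(\delta+\theta u)},\qquad
u=1-\frac\gamma\kappa .
\label{eq:chiM}
\end{equation}
\emph{It obeys the criticality condition
$\chi_M(\kappa)/\kappa=\chi_M'(\kappa)=v$.}
\medskip

The factor $1-\pi u\cot\pi u$ is, at imaginary $u$, the dispersion law of the
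intermediate long wave equation \cite{Joseph}. Complex translations of the kind
used here are familiar from the soliton theory of that equation.

\section{Definitive solution by matching the BFKL kernel}
\label{sec:match}

There are five parameters, $\kappa,v,a,\phi,\theta$, and we fix them by five
properties of $\chi$. The critical exponent and speed require
$\kappa=\gamma_c$ and $v=v_c$.

As $\gamma\to0$ we have $H\simeq2\kappa\cos^2\!\phi/\gamma$, so that
$\chi_M\simeq2a\kappa\cos\phi/\gamma$. The BFKL residue at this pole is $1$. The
first pole of $\chi_M$ at positive $\gamma$ comes from the denominator in
Eq.~(\ref{eq:chiM}), and we place it at $\gamma=1$. These two conditions give
\begin{equation}
a=\frac1{2\gamma_c\cos\phi},\qquad \phi=\frac\theta{\gamma_c}-\frac\pi2 .
\label{eq:aphi}
\end{equation}
In particular, $\cos(\delta+\theta u)=\sin[\theta(u+p)]$.

The last condition is $\chi_M''(\gamma_c)=\chi_c''$. By Eq.~(\ref{eq:H2}) it reads
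\begin{equation}
\gamma_c^3\chi_c''=
\frac{\pi^2\cos(\phi+\delta)+\theta(\pi^2-\theta^2)/\sin\theta}
{3\cos\phi\cos\delta}.
\label{eq:theta}
\end{equation}
The left side is $11.9906$. The right side is $11.9894$ at $\theta=1.395$ and
$12.0417$ at $\theta=1.400$. The root between them gives
\begin{equation}
\theta=1.39512,\qquad\phi=0.65233,\qquad a=1.00261 .
\label{eq:par}
\end{equation}
From here on $M$ denotes this member of the family. Table~\ref{tab:kernel}
compares its kernel with the BFKL kernel.

\begin{table}[b]
\caption{The BFKL kernel, the matched kernel, and the diffusive approximation
$\bar\chi=4\ln2+14\zeta(3)(\gamma-1/2)^2$.}
\label{tab:kernel}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\gamma$   & 0.1   & 0.3   & 0.5   & 0.7   & 0.8   & 0.9\\ \hline
$\chi$     & 10.02 & 3.568 & 2.773 & 3.568 & 5.100 & 10.02\\
$\chi_M$   & 10.04 & 3.569 & 2.771 & 3.569 & 5.134 & 10.45\\
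$\bar\chi$ & 5.47  & 3.446 & 2.773 & 3.446 & 4.287 & 5.47
\end{tabular}
\end{ruledtabular}
\end{table}

To write the solution in physical variables, let
\begin{equation}
z=\gamma_c\ln\frac{k^2}{Q_{\rm s}^2}+\theta\tan\phi,\qquad
Q_{\rm s}^2(Y)=Q_0^2e^{v_c\bar\alpha Y},
\end{equation}
where $\theta\tan\phi=1.0657$ and $Q_0$ is an arbitrary scale. Taking the real
part in Eq.~(\ref{eq:M}), we arrive at
\begin{equation}
\begin{split}
M&=a\,\frac{(z\cos\delta-\theta\sin\delta)e^z+\theta\sin\phi-z\cos\phi}
{e^{2z}-2e^z\cos\theta+1}\\
&\simeq\frac{(0.7385z+0.9461)e^z+0.8491-0.7968z}{e^{2z}-0.3495e^z+1}.
\end{split}
\label{eq:final}
\end{equation}
Its two limits are
\begin{equation}
M\simeq\begin{cases}
\ln(Q_{\rm s}/k),&k\ll Q_{\rm s},\\[3pt]
0.160\left[\ln\dfrac{k^2}{Q_{\rm s}^2}+3.74\right]
\left(\dfrac{Q_{\rm s}^2}{k^2}\right)^{\gamma_c},&k\gg Q_{\rm s}.
\end{cases}
\end{equation}
These are the forms required of the BK wave \cite{MP,AGBS}.

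The function $M$ is positive. For $|z|\le1$, both the term containing $e^z$ and
the rest of the numerator are positive. For $z>1$ the first exceeds $0.8z$. For
$z<-1$ the first exceeds $-0.28$ and the rest exceeds $1.6$. Hence $M$ is a
profile.

\section{Error of the solution for the full BFKL kernel}
\label{sec:error}

\subsection{A general inequality}

We now compare $M$ with a critical wave $N$ of the full equation. The method is
the usual energy estimate for a monotone nonlinearity. The difficulty is that
the double zero of $K$ leaves no spectral gap, and we use the freedom to
translate $N$ to get around it.

In this subsection $M$ can be any profile. We assume only that its residual
\begin{equation}
\rho(\gamma)=K(\gamma)\tilde M(\gamma)-\widetilde{M^2}(\gamma)
\end{equation}
extends to a bounded analytic function in a strip around $\re\gamma=\gamma_c$,
and that $\rho(\gamma_c)=0$.

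Define $D=\tilde M-\tilde N$ and $w=\widetilde{M^2}-\widetilde{N^2}$. The
function $w$ is analytic for $0<\re\gamma<2\gamma_c$. In closed substrips it is
bounded and square integrable on vertical lines. A translation of $N$ by $\xi_0$
multiplies the positive number $\widetilde{N^2}(\gamma_c)$ by
$e^{\gamma_c\xi_0}$. So exactly one translation gives
\begin{equation}
w(\gamma_c)=0,
\label{eq:align}
\end{equation}
and we make that choice. Subtracting Eq.~(\ref{eq:wave}) from the definition of
$\rho$ yields
\begin{equation}
KD=\rho+w .
\label{eq:KD}
\end{equation}

By Eq.~(\ref{eq:Omega}), the only zero of $K$ on the line $\re\gamma=\gamma_c$
is the double zero at $\gamma_c$. Also $|K|\sim v_c|\im\gamma|$ at large
$|\im\gamma|$, because $\chi$ grows only logarithmically. Hence $D$ continues to
a thin strip around this line. It has at most a simple pole there, at
$\gamma_c$, and it is $O(1/|\im\gamma|)$. Thus Eq.~(\ref{eq:align}) aligns the
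double poles of $\tilde M$ and $\tilde N$, which describe their leading tails.

Consider the convergent, nonnegative integral
\begin{equation}
X=\int e^{2\gamma_c\xi}(M+N)(M-N)^2\,d\xi .
\end{equation}
For small $\epsilon>0$, apply Parseval's formula to the square integrable
functions $e^{(\gamma_c-\epsilon)\xi}(M-N)$ and
$e^{(\gamma_c+\epsilon)\xi}(M^2-N^2)$. It gives
\begin{equation}
X=\int_{\re\gamma=\gamma_c-\epsilon}\frac{d\gamma}{2\pi i}\,
D(\gamma)\,w(2\gamma_c-\gamma).
\end{equation}
The zero of $w$ cancels the pole of $D$, so we may move the contour to
$\gamma=\gamma_c+it$. There $w(2\gamma_c-\gamma)$ is the complex conjugate of
$w(\gamma)=KD-\rho$. Taking the real part,
\begin{equation}
X=\int\frac{dt}{2\pi}\left[-\Omega|D|^2-\re(D\bar\rho)\right].
\end{equation}
The bracket is at most $|\rho|^2/(4\Omega)$, whatever the value of $D$.
Therefore
\begin{equation}
X\le\frac1{8\pi}\int_{-\infty}^\infty
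\frac{|\rho(\gamma_c+it)|^2}{\Omega(t)}\,dt .
\label{eq:bound}
\end{equation}
The unknown wave does not appear on the right. If $M$ is itself a critical wave,
then $\rho=0$ and $M=N$. The critical wave is therefore unique up to
translation.

\subsection{Evaluation for the matched solution}

For the matched solution, Eqs.~(\ref{eq:Sigma}) and (\ref{eq:Mt}) give
\begin{align}
\rho&=\frac a{\gamma_c^2}\left(\frac{\pi u}{\sin\pi u}\right)^2g(u),\\
g(u)&=\Sigma(u)\sin[\theta(u+p)]-a\gamma_c\frac{H(u)}{u^2}.
\label{eq:g}
\end{align}
The sine cancels the pole of $\Sigma$ at $u=-p$, so $g$ is analytic for
$|\re u|<1$. Equation~(\ref{eq:theta}) says that $g(0)=0$.

We first need a rough bound in the strip $|\re u|\le1/2$. Put
$c=\cosh(\theta\im u)$ and $Z=\sum_{m\ge1}(m^2-u^2)^{-1}$. Then
\begin{equation}
\begin{split}
\frac H{u^2}={}&2Z\left[\cos(\phi+\delta+\theta u)
+\frac{\sin\theta u}{u\sin\theta}\right]\\
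&-\frac{\sin\theta u-\theta u\cos\theta u}{u^3\sin\theta}.
\end{split}
\end{equation}
In the strip $|Z|\le\sum_m(m^2-1/4)^{-1}=2$. For complex $\zeta$ we have
$|\sin\zeta|\le|\zeta|\cosh\im\zeta$, and so
$|\sin\zeta-\zeta\cos\zeta|\le\frac13|\zeta|^3\cosh\im\zeta$. It follows that
\begin{equation}
\left|\frac H{u^2}\right|\le
\left[4+\frac{4\theta+\theta^3/3}{\sin\theta}\right]c<10.6\,c .
\end{equation}
In the first term of Eq.~(\ref{eq:g}), the pole $p_0$ contributes at most
$\theta c/p^2<3.97c$, and $q_0=1$ contributes at most $2c$. The other poles have
$\lambda>2.18$ and $\sum\lambda^{-3}<0.212$, so they contribute at most $0.28c$.
Since $a\gamma_c<0.63$,
\begin{equation}
|g(u)|\le13\cosh(\theta\im u),\qquad|\re u|\le1/2 .
\label{eq:rough}
\end{equation}
Thus $\rho$ has the properties assumed above.

Inserting Eq.~(\ref{eq:Omega}) into Eq.~(\ref{eq:bound}) gives
\begin{align}
X&\le\frac{a^2}{8\pi\gamma_c^2}\int_{-\infty}^\infty f(y)\,dy,
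\label{eq:Xf}\\
f(y)&=\left(\frac{\pi y}{\sinh\pi y}\right)^4
\frac{1+y^2/p^2}{5.99}\,\frac{g(iy)g(-iy)}{y^2}.
\end{align}
We evaluate the integral by the trapezoidal rule with step $1/4$ and bound its
error. The function $f$ is even. Table~\ref{tab:g} gives its values at the nodes
with $0\le y\le2$. By Eq.~(\ref{eq:rough}), the values at the nodes with
$y\ge9/4$ add up to less than $3\times10^{-4}$. The trapezoidal sum over the
whole line is therefore less than $0.0085$.

\begin{table}[t]
\caption{Values of Eq.~(\ref{eq:g}). The last two columns are upper bounds. At
$y=0$ the third column refers to $|g'(0)|=0.179$.}
\label{tab:g}
\begin{ruledtabular}
\begin{tabular}{cccc}
$y$ & $g(iy)$ & $|g(iy)|/y$ & $10^3f(y)$\\ \hline
0    & $0$            & 0.19 & 6.03\\
0.25 & $0.039+0.032i$ & 0.21 & 5.80\\
0.50 & $0.131+0.004i$ & 0.27 & 4.52\\
0.75 & $0.235-0.111i$ & 0.36 & 2.32\\
1.00 & $0.323-0.311i$ & 0.46 & 0.75\\
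1.25 & $0.388-0.598i$ & 0.58 & 0.18\\
1.50 & $0.431-0.988i$ & 0.73 & 0.04\\
1.75 & $0.450-1.511i$ & 0.92 & 0.01\\
2.00 & $0.443-2.213i$ & 1.15 & 0.01
\end{tabular}
\end{ruledtabular}
\end{table}

The function $f$ is analytic for $|\im y|<1$ and decays exponentially for
$|\im y|\le1/2$. By Poisson summation, the quadrature error is at most
$2B/(e^{4\pi}-1)$, where $B$ bounds $\int|f(\tau\pm i/2)|\,d\tau$ \cite{TW}. On
these two lines
\begin{equation}
|\sinh\pi y|=\cosh\pi\tau,\qquad|p^2+y^2|\le3\tau^2+0.23 .
\end{equation}
Also $\cosh^2\theta\tau\le\cosh\pi\tau$. With Eq.~(\ref{eq:rough}) we may take
\begin{equation}
B=\frac{169\pi^4}{5.99p^2}\int
\frac{(\tau^2+\frac14)(3\tau^2+0.23)}{\cosh^3\pi\tau}\,d\tau<510 .
\end{equation}
Here we used the moments of $\cosh^{-3}\pi\tau$ of order $0$, $2$ and $4$, which
are $1/2$, $0.02368$ and $0.00427$. They follow from its Fourier transform
$(1+\omega^2/\pi^2)/[2\cosh(\omega/2)]$. The quadrature error is thus below
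$0.0036$. The prefactor in Eq.~(\ref{eq:Xf}) is below $0.102$, so
\begin{equation}
X<0.102\,(0.0085+0.0036)<1.24\times10^{-3}.
\end{equation}

To turn this into a relative error, we use the Cauchy-Schwarz inequality and
Eq.~(\ref{eq:Mt}):
\begin{equation}
\int e^{2\gamma_c\xi}M^3d\xi\ge
\frac{[\widetilde{M^2}(1.3\gamma_c)]^2}{\tilde M(0.6\gamma_c)}
=\frac{15.163^2}{17.136}>13.4 .
\end{equation}
Since $M+N\ge M$, we have proved the following.

\medskip\noindent{\bf Result 2.}
\emph{Let $N$ be the critical wave of the BK equation with the full BFKL kernel,
translated as in Eq.~(\ref{eq:align}). Let $M$ be given by Eq.~(\ref{eq:M}) with
the matched parameters. Then}
\begin{equation}
\left[\frac{\int e^{2\gamma_c\xi}M^3\,(1-N/M)^2\,d\xi}
{\int e^{2\gamma_c\xi}M^3\,d\xi}\right]^{1/2}<0.01 .
\label{eq:onepercent}
\end{equation}

The weight $e^{2\gamma_c\xi}M^3$ peaks near $k=1.5\,Q_{\rm s}$. It stays above
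one tenth of its maximum for $0.1<k/Q_{\rm s}<100$, so it covers the whole
transition region.

\section{Absence of an exact closed form for the full kernel}
\label{sec:nogo}

It is natural to ask whether a better ansatz could remove the error. We show
that it cannot, at any speed $v>0$. Consider a scaling solution
$S(re^{v\bar\alpha Y/2})$ of Eq.~(\ref{eq:BKr}), and assume that
\begin{equation}
\begin{gathered}
S\in C^1(0,\infty),\qquad0\le S\le1,\qquad S(\infty)=0,\\
1-S(r)=O(r^\beta)\ \text{as }r\to0,\ \text{for some }\beta>0 .
\end{gathered}
\label{eq:hyp}
\end{equation}
Let $r_<$ and $r_>$ be the smaller and the larger of $r_1,r_2$. The equation
becomes
\begin{equation}
\frac v2\,rS'=\int d\mu\,S(r_<)[S(r_>)-S(r)]-W(r)S(r),
\label{eq:scal}
\end{equation}
with $W(r)=\int d\mu\,[1-S(r_<)]$.

We have $r_>\ge r/2$ and $|r_>-r|\le r_<$. Consequently the density of
$\ell=r_<$ under $\mu$ is at most $2\min(4,r^2/\ell^2)/\ell$, and it is at least
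$8/(9\ell)$ for $\ell<r/2$. As $r\to\infty$, it follows that
\begin{equation}
\begin{gathered}
\mu(r_<>1)\le8\ln r,\\
W(r)\le8\ln r+O(1),\qquad W(r)\to\infty .
\end{gathered}
\label{eq:W}
\end{equation}
Also $S>0$ everywhere. At a first zero of $S$ the derivative would vanish,
while the right side of Eq.~(\ref{eq:BKr}) would be positive.

The Levin-Tuchin law \cite{LT} says that $S$ falls as a Gaussian in $\ln r$. We
need only two weak forms of it, and we derive them by comparison.

First, $S$ decays faster than every power. Fix $m>0$. The number
$C_m=\int d\mu\,[(r/r_>)^m-1]_+$ is finite and independent of $r$. Choose $R$ so
that $W(r)>C_m+vm/2$ for $r>R$. For $\eta>0$ let $\Lambda=\sup_rr^m[S(r)-\eta]$,
and suppose that $\Lambda>R^m$. Then $S$ touches $\eta+\Lambda r^{-m}$ from
below at some $r>R$. At that point the left side of Eq.~(\ref{eq:scal}) is at
least $-(vm/2)S$. The right side is at most $(C_m-W)S<-(vm/2)S$, a
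contradiction. So $\Lambda\le R^m$, and $\eta\to0$ gives $S\le(R/r)^m$.

Second, $S$ does not decay much faster than the law predicts. Let
$h(r)=\exp[-(20/v)\ln^2r]$ for $r\ge1$, and $h=1$ for $r\le1$. For $r_<\le1$ and
large $r$,
\begin{equation}
h(r)-h(r_>)\le\frac{40}v\,\frac{r_<\ln(r+1)}r\,h(r).
\end{equation}
With Eq.~(\ref{eq:W}) this gives
\begin{equation}
\int d\mu\,[h(r)-h(r_>)]_+\le[8\ln r+o(1)]\,h(r).
\end{equation}
Take $R$ large and put $\sigma=\inf_{r\le R}S>0$. Suppose that $\sigma h-S$ is
positive somewhere. It then has a positive maximum at some $r>R$. There
$S'=\sigma h'$, $S(r)\le\sigma h(r)$, and
$S(r_>)-S(r)\ge\sigma[h(r_>)-h(r)]$. The left side of Eq.~(\ref{eq:scal}) equals
$-20\sigma h\ln r$. The right side is at least $-\sigma h\,[16\ln r+O(1)]$. This
is impossible for large $R$, so $S\ge\sigma h$.

By the first bound the moments $m_n=\int_0^\infty r^{2n-1}S\,dr$, $n\ge1$, are
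finite. By the second,
\begin{equation}
m_n\ge\sigma\int_0^\infty e^{2nt-20t^2/v}dt\ge\sigma'e^{vn^2/20},
\qquad\sigma'>0 .
\label{eq:mom}
\end{equation}
The integral $\int_0^\infty[J_0(kr)-\Theta(1-r)]\,dr/r$ equals $-\ln k$ plus a
constant. Equation~(\ref{eq:hankel}) can therefore be written as
\begin{equation}
\begin{split}
{\cal N}(k)&=-\ln k+C_0+G(k),\\
G(k)&=\int_0^\infty\frac{dr}r\,[1-J_0(kr)]\,S(r).
\end{split}
\label{eq:G}
\end{equation}
Since all moments are finite, $G$ is smooth on $[0,\infty)$. Its Taylor series
at $k=0$ is
\begin{equation}
\sum_{n\ge1}\frac{(-1)^{n+1}m_n}{4^n(n!)^2}\,k^{2n}.
\label{eq:series}
\end{equation}

Suppose that a nonzero polynomial $P$ satisfies
$P(k,{\cal N},{\cal N}',\dots,{\cal N}^{(j)})=0$ on an interval $(0,k_1)$.
Insert Eq.~(\ref{eq:G}) and clear the powers of $1/k$. The result is
\begin{equation}
\sum_l(\ln k)^lP_l(k,G,G',\dots,G^{(j)})=0 .
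\end{equation}
The polynomials $P_l$ are not all zero, because the substitution is an
invertible shift of the variables. Each coefficient of $(\ln k)^l$ is smooth at
$k=0$, and the functions $k^n(\ln k)^l$ form an asymptotic scale. So the Taylor
series of each coefficient vanishes. Hence the formal series (\ref{eq:series})
solves a nontrivial algebraic differential equation.

Maillet's theorem \cite{Maillet} states that if a formal power series
$\sum c_nk^n$ solves such an equation, then $|c_n|\le A_1(n!)^{A_2}$ for some
constants $A_1,A_2$. This contradicts Eq.~(\ref{eq:mom}), and we obtain our
last result.

\medskip\noindent{\bf Result 3.}
\emph{Let $S$ be a scaling solution of the full BK equation, with any speed
$v>0$, that satisfies Eq.~(\ref{eq:hyp}). Then its momentum-space amplitude
satisfies no nontrivial algebraic differential equation on any interval
$(0,k_1)$.}
\medskip

Powers, exponentials, logarithms, and Bessel, hypergeometric and elliptic
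functions all satisfy algebraic differential equations. So do the functions
obtained from them by finitely many algebraic operations, compositions and
indefinite integrations \cite{Rubel}. The homogeneous balance, tanh and
elliptic-function methods look for solutions in this class. They cannot give a
physical wave for the full kernel.

\section{Discussions and summary}
\label{sec:summary}

We have obtained a closed-form BK wave, Eq.~(\ref{eq:final}), with no fitted
parameter. Unlike the diffusive solution of Ref.~\cite{Wang}, it moves at the
critical speed, has the critical tail, and grows as $\ln(Q_{\rm s}/k)$ at small
$k$. Its distance from the wave of the full equation is bounded by
Eq.~(\ref{eq:onepercent}). Result~3 shows that an exact formula of the same kind
does not exist. The inequality (\ref{eq:bound}) is not tied to our ansatz, and
it can be used to test other parametrizations of the scaling function.

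The results have a limited scope. They concern the asymptotic wave at leading
order and fixed coupling, and we have made no comparison with data. At finite
rapidity one must include the scaling violations and the corrections to
$Q_{\rm s}(Y)$ found in Ref.~\cite{MP}. The universal corrections given there
depend only on $\gamma_c$, $v_c$ and $\chi_c''$, which $\chi_M$ reproduces.

The error bound is a weighted mean. It is not a pointwise bound and does not
control derivatives. Indeed $\phi+\theta>\pi/2$, so $M''$ becomes slightly
negative for $k$ of order $10^{-2}Q_{\rm s}$ and below. The dipole gluon
distribution, which is proportional to this derivative, should not be computed
from $M$ in that region. The residue of $\chi_M$ at $\gamma=1$ is also $1.18$
times the BFKL value.

The identities (\ref{eq:id1}) and (\ref{eq:id2}) extend to sums of more
translates of $b$. Such sums provide further parameters with which these two
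defects could be addressed, and Eq.~(\ref{eq:bound}) would measure the gain.

\appendix
\section{Existence of the critical wave}
\label{app}

We use the standard method of sub- and supersolutions, as applied to nonlocal
KPP equations in Ref.~\cite{CDM}. Define
\begin{equation}
{\cal L}n(\xi)=\int[n(\xi+y)-n(\xi)-yn'(\xi)]\,\nu(y)\,dy .
\end{equation}
Here $\nu=e^{-\gamma_cy}/(1-e^{-y})$ for $y>0$, and
$\nu=e^{(1-\gamma_c)y}/(1-e^y)$ for $y<0$. This operator generates a L\'evy
process $\xi_t$ with exponential moments. It annihilates linear functions, and
${\cal L}e^{-\lambda\xi}=K(\gamma_c+\lambda)e^{-\lambda\xi}$ for
$-\gamma_c<\lambda<1-\gamma_c$. For $n=e^{\gamma_c\xi}N$, the wave equation reads
${\cal L}n=e^{-\gamma_c\xi}n^2$.

Fix $0<\epsilon<(1-\gamma_c)/2$, so that $K(\gamma_c+\epsilon)>0$, and put
\begin{equation}
\begin{split}
n_+&=A\left[b(-\gamma_c\xi)+(1+e^{-\epsilon\xi})^{-\gamma_c/\epsilon}\right],\\
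n_-&=\xi-R+(1+e^{\epsilon\xi})^{-1}.
\end{split}
\end{equation}
Each is the sum of a linear function, a multiple of $e^{-\epsilon\xi}$, and a
remainder that is $O(e^{-2\epsilon\xi})$ on the whole line, together with two
derivatives. The multiple is negative for $n_+$ and positive for $n_-$.

For large $\xi$ we therefore have ${\cal L}n_+<0$ and
${\cal L}n_-\ge\xi^2e^{-\gamma_c\xi}$. For large $R$ this gives
${\cal L}n_-\ge e^{-\gamma_c\xi}n_-^2$ wherever $n_->0$. As $\xi\to-\infty$ we
have ${\cal L}n_+=O(A\xi^2e^{\gamma_c\xi})$, while
$e^{-\gamma_c\xi}n_+^2\ge A^2\gamma_c^2\xi^2e^{\gamma_c\xi}$. For large $A$ it
follows that ${\cal L}n_+\le e^{-\gamma_c\xi}n_+^2$ everywhere, and that
$n_+\ge n_-$.

Let $V=1+2e^{-\gamma_c\xi}n_+$ and $F[n]=Vn-e^{-\gamma_c\xi}n^2$, and define
\begin{equation}
Tn(\xi)={\rm E}_\xi\int_0^\infty e^{-\int_0^tV(\xi_{t'})dt'}F[n](\xi_t)\,dt .
\end{equation}
The map $T$ preserves positivity and order on $0\le n\le n_+$. Dynkin's formula
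gives $Tn_+\le n_+$. Applied to $n_-$, and stopped when $n_-(\xi_t)\le0$, it
gives $T\max(n_-,0)\ge\max(n_-,0)$. The iterates $T^jn_+$ thus decrease to a
fixed point $n$ with $\max(n_-,0)\le n\le n_+$. It satisfies
$(V-{\cal L})n=F[n]$ in the sense of distributions. Hence
$N=e^{-\gamma_c\xi}n$ is a profile, and its transform obeys
Eq.~(\ref{eq:wave}).

\end{document}
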